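\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\stsn}{{\sf STS}(n)}
\newcommand{\sm}{{\sf sum}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{MaxMinSum Steiner Triple Systems:\\ A Short Proof for the Bose and Skolem Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Steiner triple system is used to place $n$ data chunks on servers, and the chunks are ranked $0,1,\ldots,n-1$ by popularity, a block with a small sum of ranks is an overloaded server. The smallest block-sum is at most $n$. Dau and Milenkovic proved that the Bose and Skolem triple systems can be labeled so as to attain this bound, which settles the problem for every admissible order. We give a short proof that treats both systems together. Their two labelings are written as a single formula with no exceptional values, and the block-sums are then bounded using divisibility and the subadditivity of one permutation. The formula also yields the largest block-sums of these labelings, confirming two values predicted by computer experiments.
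\end{abstract}

\section{Introduction}

Steiner systems serve as placement rules in distributed storage, for instance in fractional repetition codes~\cite{ER}. The points are data chunks and the blocks are servers, so all servers hold the same amount of data. They need not receive the same number of requests, because some chunks are more popular than others. Dau and Milenkovic~\cite{DM} modeled this by labeling the points with their popularity ranks and asking that the smallest sum of labels in a block, the \emph{min-sum}, be as large as possible.

Their main result~\cite[Theorems~1 and~2]{DM} is that the triple systems of Bose~\cite{Bose}, for $n\equiv3\pmod 6$, and of Skolem~\cite{Skolem}, for $n\equiv1\pmod 6$, have explicit labelings with the optimal min-sum $n$. The proof handles the two systems separately and runs through eighteen lemmas, which evaluate the labelings on each family of blocks, splitting on parities and exceptional points.

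Later work has gone in other directions. Brummond~\cite{Brummond} obtained Kirkman triple systems with min-sum $n$ when $n$ is a power of $3$. Chee et al.~\cite{Chee} constructed triple systems of every admissible order in which the gap between the largest and smallest block-sums is optimal up to an additive constant. Yu, Zhang and Ge~\cite{YZG} studied the variance of the sums. We know of no proof of the two theorems other than the original one.

Our contribution is a proof of both theorems that needs one three-line lemma. The labelings are those of~\cite{DM}; what is new is their common closed form and the way they are verified. In this form, the block-sums in the tight families do not have to be evaluated. With $m=\lfloor n/3\rfloor$, they mostly reduce to the fact that \emph{a positive multiple of $m$ is at least $m$}. Two ingredients have earlier sources. Chee et al.~\cite[Section~5]{Chee} also derive bounds on block-sums from a congruence, for packings defined by a sum modulo $n$. The parity observation behind the second half of our lemma is used in~\cite[Lemma~15]{DM}. No result of either paper is assumed.

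Section~\ref{sec:prelim} states the problem and the upper bound. Section~\ref{sec:main} gives the construction, the labeling and the proof, followed by a by-product on the largest block-sum. Section~\ref{sec:concl} lists some open problems.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers from $a$ to $b$.

\begin{definition}
A \emph{Steiner triple system} $\stsn$ consists of $n$ points and a family of $3$-subsets, called blocks, such that any two points lie in exactly one block. A \emph{labeling} is a bijection from the points to $[0,n-1]$. Given a labeling, $\sm(B)$ is the sum of the labels in the block $B$. The least and greatest values of $\sm(B)$ are the \emph{min-sum} and the \emph{max-sum}.
\end{definition}

\begin{proposition}[\cite{DM}]\label{pro:bound}
Every labeled $\stsn$ has min-sum at most $n$.
\end{proposition}
\begin{proof}
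The block containing the labels $0$ and $1$ has sum at most $0+1+(n-1)$.
\end{proof}

Replacing each label $\ell$ by $n-1-\ell$ turns a block-sum $s$ into $3n-3-s$. Hence the max-sum is always at least $2n-3$, and the reverse of a labeling with min-sum $n$ attains that bound. It is therefore enough to study the min-sum.

\section{Labeling the Bose and Skolem Systems with Maximum Min-Sum}\label{sec:main}

Fix an integer $m\ge2$. Put $\eps=0$ if $m$ is odd and $\eps=1$ if $m$ is even, and let $n=3m+\eps$. As $m$ varies, $n$ runs through all $n\ge7$ with $n\equiv1,3\pmod 6$. Let $\res{t}\in[0,m-1]$ be the residue of $t$ modulo $m$. For $x,y\in[0,m-1]$, define
\[
h(x)=\begin{cases}x/2,&x\text{ even},\\ (x+m-\eps)/2,&x\text{ odd},\end{cases}
\qquad\qquad x\oplus y=h(\res{x+y}).
\]
The map $h$ is the permutation of $[0,m-1]$ that moves the even numbers to the front and the odd numbers to the back.

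\medskip
\noindent\textbf{The Bose--Skolem Construction.}
The points are the pairs $(x,i)\in[0,m-1]\times\mathbb Z_3$, together with a point $\infty$ when $m$ is even. The blocks are as follows, with $i\in\mathbb Z_3$.
\begin{itemize}
\item Type 1: $\{(x,0),(x,1),(x,2)\}$, for $0\le x<m$ if $m$ is odd, and for $0\le x<m/2$ if $m$ is even.
\item Type 2: $B_{x,y,i}=\{(x,i),(y,i),(x\oplus y,i+1)\}$, for $0\le x<y<m$.
\item Type 3, only if $m$ is even: $B_{x,i}=\{\infty,(x+m/2,i),(x,i+1)\}$, for $0\le x<m/2$.
\end{itemize}
This is the classical $\stsn$ of Bose for odd $m$ and of Skolem for even $m$ (see~\cite[Chapter~1]{LR}), exactly as used in~\cite{DM}.

\medskip
\noindent\textbf{The Mapping.}
For $x\in[0,m-1]$, define $\pi$ by
\begin{equation}\label{eq:map}
\begin{aligned}
(x,0)&\mapsto \res{-x-\eps},\\
\infty&\mapsto m\qquad(\text{if $m$ is even}),\\
(x,2)&\mapsto m+\eps+h(x),\\
(h(x),1)&\mapsto n-m+\res{x+2\eps}.
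\end{aligned}
\end{equation}
The four lines fill consecutive intervals that partition $[0,n-1]$, so $\pi$ is a labeling. Call the points $(x,0)$ \emph{low} and the points $(x,1)$ \emph{high}. High points have labels at least $n-m$, and all points that are not low have labels at least $m$.

\begin{example}
For $m=2$, the points $(1,0),(0,0),\infty,(0,2),(1,2),(0,1),(1,1)$ receive the labels $0,1,\ldots,6$, in this order. The blocks become $135$ (Type~1), $016$, $456$, $034$ (Type~2), and $025$, $236$, $124$ (Type~3). The min-sum is $7$.
\end{example}

\begin{theorem}\label{thm:main}
For every $n\ge7$ with $n\equiv1,3\pmod6$, the Bose or Skolem $\stsn$, labeled by $\pi$, has min-sum equal to $n$.
\end{theorem}

The proof uses the following property of $h$.

\begin{lemma}\label{lem:h}
Let $x,y\in[0,m-1]$. If $m$ is odd, then $h(x)+h(y)\equiv x\oplus y\pmod m$. If $m$ is even, then $h(x)+h(y)\ge x\oplus y$.
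\end{lemma}
\begin{proof}
For odd $m$, the map $h$ is division by $2$ modulo $m$, which is additive. For even $m$, we have $2h(t)=t+(m-1)p(t)$, where $p(t)\in\{0,1\}$ is the parity of $t$. The residue $r=\res{x+y}$ satisfies $r\le x+y$ and, since $m$ is even, $p(r)\le p(x)+p(y)$. Hence $h(r)\le h(x)+h(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:bound}, it suffices to show that every block has sum at least $n$. A block containing a high point and a second point that is not low has sum at least $(n-m)+m=n$. This leaves only the blocks $B_{x,y,0}$, $B_{x,y,2}$ and $B_{x,2}$. First,
\[
\sm(B_{x,y,0})=n-m+\big(\res{-x-\eps}+\res{-y-\eps}+\res{x+y+2\eps}\big).
\]
The expression in parentheses is a multiple of $m$. It is positive, because its first two terms are distinct. So it is at least $m$, and the block has sum at least $n$.

If $m$ is odd, then $n=3m$, and the same argument applies to the only other family:
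\[
\sm(B_{x,y,2})=n-m+\big(h(x)+h(y)+\res{-(x\oplus y)}\big)\ge n,
\]
where divisibility by $m$ comes from Lemma~\ref{lem:h}.

If $m$ is even, then $n=3m+1$ and $(z,0)$ has label $m-1-z$. Therefore
\[
\sm(B_{x,y,2})=n+h(x)+h(y)-(x\oplus y)\ge n
\]
by Lemma~\ref{lem:h}, and
\[
\sm(B_{x,2})=n-1+h(x+m/2)-x>n-1,
\]
because $h(x+m/2)\ge(x+m/2)/2>x$ for $x<m/2$.
\end{proof}

\noindent\textbf{The Mappings of Dau and Milenkovic.}
Theorems~1 and~2 of~\cite{DM} concern two specific labelings, the Bose Mapping $\pi_B$ and the Skolem Mapping $\pi_S$. Written with residues, these are
\[
\begin{array}{llll}
\pi_B\colon&(x,0)\mapsto x,&(x,2)\mapsto m+0\oplus\res{-x},&(0\oplus y,1)\mapsto 2m+\res{-y},\\[3pt]
\pi_S\colon&(x,0)\mapsto m-1-x,&(x,2)\mapsto m+1+0\oplus x,&((m-1)\oplus y,1)\mapsto 2m+1+\res{y+1},
\end{array}
\]
with $\pi_S(\infty)=m$. Since $0\oplus x=h(x)$ and $(m-1)\oplus y=h(\res{y-1})$, we have $\pi_S=\pi$ for even $m$. For odd $m$, the map $h$ commutes with negation modulo $m$. Hence $\nu(x,i)=(\res{-x},i)$ is an automorphism of the Bose system, and $\pi_B=\pi\circ\nu$. In both cases the labeled blocks are the same as ours, so Theorem~\ref{thm:main} gives both theorems exactly as stated in~\cite{DM}.

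\medskip
The closed form~\eqref{eq:map} also determines the max-sum for all large orders. The upper bound below is that of~\cite[Propositions~4 and~5]{DM}. The two exact values are reported there, without proof, on the basis of a reviewer's simulations.

\begin{proposition}\label{pro:max}
The max-sum under $\pi$ is at most $8m+3\eps-4$. It equals $8n/3-9$ for odd $m\ge39$, and $(8n-17)/3$ for even $m\ge8$.
\end{proposition}
\begin{proof}
Blocks other than the $B_{x,y,1}$ have sum at most $m+2m+3m$ and can be ignored. Write the labels of $(x,1)$, $(y,1)$ and $(x\oplus y,2)$ as $n-1-a$, $n-1-b$ and $n-m-1-c$. Then $\{a,b\}$ ranges over all $2$-subsets of $[0,m-1]$, and by~\eqref{eq:map},
\[
x=h(\res{-a-1-2\eps}),\qquad y=h(\res{-b-1-2\eps}),\qquad c=m-1-h(x\oplus y).
\]
The block has sum $8m+3\eps-3-(a+b+c)$, which gives the upper bound. It remains to minimize $a+b+c$.

Let $m\ge39$ be odd. The displayed relations give $a+b\equiv8c+6\pmod m$, so $(a,b,c)=(0,6,0)$ occurs. If $a+b+c\le5$, then $c\le4$, and $8c+6-a-b$ is a multiple of $m$ in $[1,37]$, which is impossible. The minimum is $6$, and the max-sum is $8m-9$.

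Let $m\ge8$ be even. The permutation $h$ fixes $m-1$ and maps $m-5\mapsto m-3\mapsto m-2$. Thus $c=0$ exactly when $\res{x+y}=m-1$, and $c=1$ exactly when $\res{x+y}=m-5$. The values $a=0,1,2$ correspond to $x=m-2,\ m/2-2,\ m-3$. So $\{a,b\}=\{0,2\}$ gives $c=1$, while $\{a,b\}=\{0,1\}$ gives $\res{x+y}=m/2-4$ and hence $c\ge2$. All other pairs have $a+b\ge3$. The minimum is $3$, and the max-sum is $8m-3=(8n-17)/3$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concl}

The optimal labelings of the Bose and Skolem systems are two cases of one formula. The verifications differ only in that $h$ is additive modulo $m$ for odd $m$ and subadditive for even $m$, and in one extra family of blocks through $\infty$. We have not treated the separate results of~\cite{DM} on block labelings of the dual designs. Two questions suggest themselves.
\begin{enumerate}
\item Dau and Milenkovic ask which Steiner triple systems have a labeling with min-sum $n$. Can divisibility arguments supply further explicit families?
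\item Can the same arguments be used to attain the min-sum bound of~\cite{DM} for Steiner systems with larger blocks?
\end{enumerate}

\end{document}
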